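\documentclass{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newcommand{\II}{\mathbb I}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Selection properties characterize fragmentability]{Selection properties characterize fragmentability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Usco multimap, $\sigma$-discrete selection, fragmentable compact space, duality mapping, G\^ateaux smooth norm, weakly Lindel\"of determined space, elementary submodel}
\subjclass{54C65, 46B26, 46B20, 54D30, 54H05}

\begin{document}
\begin{abstract}
We prove a converse to the selection theorems of Jayne--Rogers and Hansell--Jayne--Talagrand: a compact space $K$ is fragmentable if and only if every usco multimap from a metrizable space to $K$ has a $\sigma$-discrete selection. It suffices to test a single multimap. In particular, a Banach space has weak$^*$ fragmentable dual ball if and only if its duality mapping has a $\sigma$-discrete norm-to-weak$^*$ selection. This contains the theorems of Preiss--Phelps--Namioka and Ribarska on smooth norms. The proof also provides a skeleton of projections in every such dual. Consequently, every weakly sequentially complete Banach space with a G\^ateaux smooth norm is weakly Lindel\"of determined.
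\end{abstract}
\maketitle

\section{Introduction}

A {\em multimap} $\Phi:X\multimap Y$ assigns a set $\Phi(x)\subset Y$ to each point $x\in X$, and a {\em selection} of $\Phi$ is a function $s:X\to Y$ with $s(x)\in\Phi(x)$ for all $x$. If $X$ and $Y$ are topological spaces, then $\Phi$ is {\em usco} provided that its values are non-empty and compact, and the set $\Phi^{-1}[F]=\{x\in X:\Phi(x)\cap F\ne\emptyset\}$ is closed whenever $F\subset Y$ is closed.

A family $\mathcal B$ of subsets of $X$ is a {\em base} for a function $s:X\to Y$ if the preimage of each open set is a union of members of $\mathcal B$. The function $s$ is
\begin{itemize}
\item {\em Borel-measurable} ({\em $F_\sigma$-measurable}) if preimages of open sets are Borel sets ($F_\sigma$-sets);
\item {\em $\sigma$-discrete} if it has a base which is a countable union of discrete families.
\end{itemize}
Continuous functions on metrizable spaces are $\sigma$-discrete. By a theorem of Hansell \cite{Han}, so is every Borel-measurable function from a complete metric space to a metrizable space.

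All compact spaces in this paper are Hausdorff and non-empty, all Banach spaces are real, and subsets of dual spaces carry the weak$^*$ topology. A metric $\rho$ {\em fragments} a space $K$ if each non-empty subset of $K$ has non-empty relatively open subsets of arbitrarily small $\rho$-diameter. If such a metric exists, then $K$ is {\em fragmentable}. This notion arose in the work of Jayne and Rogers \cite{JR} as a sufficient condition for the existence of selections. The next theorem is essentially contained in \cite{JR} and \cite{HJT}.

\begin{theorem}[Jayne--Rogers, Hansell--Jayne--Talagrand]\label{t:HJT}
Every usco multimap from a metrizable space to a fragmentable compact space has a $\sigma$-discrete $F_\sigma$-measurable selection.
\end{theorem}

Banakh \cite{Ban} tested the limits of this theorem on the standard non-fragmentable compact space, the split interval $\ddot\II$. This is the set $\II\times\{0,1\}$, where $\II=[0,1]$, with the topology of the lexicographic order.

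\begin{theorem}[Banakh]\label{t:Ban}
Usco multimaps from metrizable spaces to $\ddot\II$ have $F_\sigma$-measurable selections. The existence of a Borel-measurable section of the projection $\ddot\II^2\to\II^2$ is equivalent to the Continuum Hypothesis.
\end{theorem}

In \cite{Ban} the second assertion is presented as showing that the known selection theorems do not extend beyond fragmentable compacta. However, it concerns one space, and by the first assertion measurability of selections does not by itself imply fragmentability. This leads to the following question.

\begin{problem}\label{p:main}
Which compact spaces satisfy the full conclusion of Theorem~\ref{t:HJT}?
\end{problem}

We prove, in ZFC, that only the fragmentable ones do, and that one multimap decides the matter. For a Banach space $E$ and a compact set $K\subset E^*$ consider the {\em support multimap}
$$\partial_K:E\multimap K,\qquad \partial_K(x)=\{f\in K:f(x)=\max_{g\in K}g(x)\},$$
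where $E$ has the norm topology. It has non-empty values and closed graph, so it is usco. Every compact space $K$ appears in this setting, as the set of Dirac measures in $C(K)^*$. If $K$ is the dual unit ball $B_{E^*}$, then $\partial_K$ is the {\em duality mapping} of $E$.

The link between selections and fragmentability is a convergence property of $E$. Fix a regular cardinal $\theta$ so large that $H(\theta)$ contains all finitely iterated power sets of $E\cup E^*$. By a {\em model} we mean a countable elementary submodel of $(H(\theta),\in)$ which has the Banach space $E$ and the set $K$ among its elements. Given a model $M$, a sequence $(x_n)_{n\in\w}$ in $E\cap M$ is an {\em $M$-approximation} of a vector $x\in E$ if each set $A\in M$ with $x\in A\subset E$ contains $x_n$ for all sufficiently large $n$. The model $M$ is {\em Cauchy} if $\lim_n f(x_n)$ exists for every $f\in K$ and every $M$-approximation $(x_n)_{n\in\w}$ of a vector of $E$.

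\begin{theorem}\label{t:main}
For a Banach space $E$ and a compact set $K\subset E^*$, the statements below are equivalent:
\begin{enumerate}
\item $K$ is fragmentable;
\item every usco multimap from a metrizable space to $K$ has a $\sigma$-discrete $F_\sigma$-measurable selection;
\item $\partial_K$ has a selection which is Borel-measurable with respect to some metrizable topology on $K$ containing the weak$^*$ topology;
\item $\partial_K$ has a $\sigma$-discrete selection;
\item there is $p\in H(\theta)$ such that every model $M$ with $p\in M$ is Cauchy.
\end{enumerate}
\end{theorem}

The implications $(1)\Ra(2)$ and $(1)\Ra(3)$ are known, and we recall their proof in Lemma~\ref{l:select}. The implication $(2)\Ra(4)$ is obvious, and $(3)\Ra(4)$ follows from Hansell's theorem. The new implications $(4)\Ra(5)\Ra(1)$ are Lemmas~\ref{l:Cauchy} and \ref{l:frag}. Note that (4) does not require measurability. Taking $E=C(K)$, we obtain the answer to Problem~\ref{p:main}.

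\begin{corollary}\label{c:compact}
A compact space $K$ is fragmentable if and only if every usco multimap from a complete metric space to $K$ has a $\sigma$-discrete selection.
\end{corollary}

Taking $K=B_{E^*}$, we obtain

\begin{corollary}\label{c:duality}
A Banach space has fragmentable dual ball if and only if its duality mapping has a $\sigma$-discrete selection.
\end{corollary}

It is known that a Banach space is Asplund if and only if its duality mapping has a norm-to-norm selection of the first Baire class, see \cite{JR}, \cite[Chapter I]{DGZ}. Cascales, Mu\~noz and Orihuela \cite{CMO} extended this to $\sigma$-fragmented approximate selections, again for the norm of the dual. Corollary~\ref{c:duality} is the weak$^*$ counterpart of this characterization. Here no metric is given in advance, and the conclusion cannot be checked on separable subspaces, whose dual balls are always metrizable.

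Theorem~\ref{t:main} also contains two central results of the theory of weak Asplund spaces (see \cite{Fab}). Suppose first that the norm of $E$ is G\^ateaux smooth. Then the duality mapping is single-valued and continuous on $E\setminus\{0\}$, so its selections are $\sigma$-discrete and $B_{E^*}$ is fragmentable. This is Ribarska's strengthening \cite{Rib2} of the theorem of Preiss, Phelps and Namioka \cite{PPN} that smooth spaces are weak Asplund. Those proofs, like Fosgerau's extension to Lipschitz smooth bumps \cite{Fos}, rest on an infinite sequence of perturbations of the norm, which we do not need. Suppose next that $K$ is a fragmentable compact space and put $L=K\cup(-K)\subset C(K)^*$. Each selection of $\partial_L$ is a selection of the duality mapping of $C(K)$, so the dual ball of $C(K)$ is fragmentable. This is a theorem of Ribarska from \cite{Rib1}.

Condition (5) gives new information even for smooth spaces. Fabian and Godefroy \cite{FG} constructed a projectional resolution of the identity in the dual of each Asplund space. In Section~\ref{s:proj} we prove an analogue for all fragmentable duals.

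\begin{theorem}\label{t:proj}
Let $E$ be a Banach space with fragmentable dual ball. There are a directed partially ordered set $\Gamma$ in which increasing sequences have suprema, separable closed subspaces $E_\gamma\subset E$, and linear projections $P_\gamma:E^*\to E^*$ with $\|P_\gamma\|\le1$ and $\ker P_\gamma=E_\gamma^\perp$ \textup{(}$\gamma\in\Gamma$\textup{)}, such that:
\begin{enumerate}
\item $E=\bigcup_{\gamma\in\Gamma}E_\gamma$ and $E^*=\bigcup_{\gamma\in\Gamma}P_\gamma[E^*]$;
\item $P_\gamma P_\delta=P_\delta P_\gamma=P_\gamma$ whenever $\gamma\le\delta$;
\item if $\gamma$ is the supremum of an increasing sequence $(\gamma_n)_{n\in\w}$, then $E_\gamma=\overline{\bigcup_n E_{\gamma_n}}$ and $P_{\gamma_n}f\to P_\gamma f$ in the weak$^*$ topology for all $f\in E^*$;
\item for any $\gamma\in\Gamma$ and $x\in E$ there is a sequence $(x_n)_{n\in\w}$ in $E_\gamma$ such that $(P_\gamma f)(x)=\lim_nf(x_n)$ for all $f\in E^*$.
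\end{enumerate}
\end{theorem}

Individual projections with kernels of this form exist in every dual space \cite{HM}. The point of Theorem~\ref{t:proj} is that the projections are compatible and are given by limits of sequences.

A Banach space is {\em weakly Lindel\"of determined} (WLD) if its dual ball is Corson compact. Such a space has a Markushevich basis, an equivalent locally uniformly rotund norm, and a bounded linear injection into some $c_0(I)$, see \cite{DGZ}, \cite{HMVZ}. Since the paper of Amir and Lindenstrauss \cite{AL}, projections have been a standard tool for constructing smooth norms. The next corollary goes in the opposite direction.

\begin{corollary}\label{c:wld}
A weakly sequentially complete Banach space with fragmentable dual ball is WLD. In particular, every weakly sequentially complete Banach space with a G\^ateaux smooth norm is WLD.
\end{corollary}

\begin{proof}
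The sequence in Theorem~\ref{t:proj}(4) is weakly Cauchy, so it has a weak limit $Q_\gamma x\in E_\gamma$. The identity $f(Q_\gamma x)=(P_\gamma f)(x)$ shows that $Q_\gamma$ is a bounded linear operator with $Q_\gamma^*=P_\gamma$. Hence $Q_\gamma$ is a projection. Its range has annihilator $\ker P_\gamma=E_\gamma^\perp$ and therefore equals $E_\gamma$. By Theorem~\ref{t:proj}(1--3), the family $(Q_\gamma)_{\gamma\in\Gamma}$ is a projectional skeleton in the sense of Kubi\'s, and $E^*=\bigcup_{\gamma}Q_\gamma^*[E^*]$. A Banach space having a projectional skeleton with the last property is WLD \cite[Theorem 15 and Corollary 25]{Kub}.
\end{proof}

This may be compared with the classical fact that weakly sequentially complete Asplund spaces are reflexive. The space $C[0,\w_1]$ shows that weak sequential completeness cannot be dropped.

\begin{corollary}\label{c:Schur}
If a Banach space $E$ has fragmentable dual ball, then each uncountable set $A\subset E$ contains a weakly Cauchy sequence of distinct vectors. If moreover $E$ has the Schur property, then $E$ is separable.
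\end{corollary}

\begin{proof}
Let $K=B_{E^*}$. Choose a Cauchy model $M$ with $A\in M$, a vector $x\in A\setminus M$, and an $M$-approximation of $x$ (see Lemma~\ref{l:approx}). This sequence is weakly Cauchy and eventually lies in $A\setminus S$, for each finite set $S\subset E\cap M$. So it has an injective subsequence in $A$. In a Schur space weakly Cauchy sequences converge in norm. Hence $\e$-separated subsets of $E$ are countable for each $\e>0$, and $E$ is separable.
\end{proof}

For weakly countably determined spaces the last assertion was known, see \cite[Corollary 3.6]{BFV}.

Our proofs borrow two ideas. Applying Simons' inequality to the values of a selection on a separable subspace goes back to Godefroy \cite{God} and Fabian and Godefroy \cite{FG}. Elementary submodels were used to describe classes of compact spaces and Banach spaces by Bandlow \cite{Band} and Kubi\'s \cite{Kub}.

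We leave two questions open.

\begin{problem}
Is every weakly sequentially complete weak Asplund space WLD?
\end{problem}

\begin{problem}
Suppose that $\partial_K:C(K)\multimap K$ has an $F_\sigma$-measurable selection. Does every usco multimap from a metrizable space to $K$ have one?
\end{problem}

\begin{remark}
By Theorem~\ref{t:Ban}, $\sigma$-discreteness cannot be omitted from Theorem~\ref{t:main}(2), and in (4) it cannot be replaced by $F_\sigma$-measurability.
\end{remark}

\section{Proof of Theorem~\ref{t:HJT}}

By a theorem of Ribarska \cite{Rib1}, each fragmentable compact space is fragmented by a metric whose topology contains the original one. So Theorem~\ref{t:HJT} and the implications $(1)\Ra(2)$ and $(1)\Ra(3)$ of Theorem~\ref{t:main} are consequences of the next lemma. Its proof is a standard exhaustion argument, cf.\ \cite{JR}, \cite{HJT}.

\begin{lemma}\label{l:select}
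Let a compact space $K$ be fragmented by a metric $\rho$, and let $\Phi:X\multimap K$ be an usco multimap on a metric space $(X,d)$. Then $\Phi$ has a selection which is $\sigma$-discrete and $F_\sigma$-measurable as a function to $(K,\rho)$.
\end{lemma}

\begin{proof}
For each $n\in\w$ remove small relatively open sets from $K$ one after another. This gives a decreasing transfinite sequence $(K^n_\xi)_{\xi\le\lambda_n}$ of closed sets such that $K^n_0=K$, $K^n_{\lambda_n}=\emptyset$, $K^n_\xi=\bigcap_{\eta<\xi}K^n_\eta$ for limit $\xi$, and each difference $K^n_\xi\setminus K^n_{\xi+1}$ has $\rho$-diameter less than $2^{-n}$. By compactness, for each non-empty closed set $C\subset K$ there is a largest $\xi$ such that $C$ meets $K^n_\xi$.

Put $\Phi_0=\Phi$ and define recursively
$$\xi_n(x)=\max\{\xi:\Phi_n(x)\cap K^n_\xi\ne\emptyset\},\qquad \Phi_{n+1}(x)=\Phi_n(x)\cap K^n_{\xi_n(x)}.$$
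The set $\Phi_{n+1}(x)$ is non-empty, compact, and contained in $K^n_{\xi_n(x)}\setminus K^n_{\xi_n(x)+1}$. Hence $\bigcap_n\Phi_n(x)$ consists of one point $s(x)$, and $s$ is a selection of $\Phi$.

We construct $\sigma$-discrete closed covers $\mathcal D_n$ of $X$ such that the functions $\xi_i$, $i<n$, are constant on each member of $\mathcal D_n$. Let $\mathcal D_0=\{X\}$. Given $D\in\mathcal D_n$, there is a closed set $F\subset K$ such that $\Phi_n(x)=\Phi(x)\cap F$ for all $x\in D$. Therefore the sets
$$D_\xi=\{x\in D:\xi_n(x)\ge\xi\}=D\cap\Phi^{-1}[F\cap K^n_\xi]$$
are closed. With the convention $d(x,\emptyset)=\infty$, the closed sets
$$D_{\xi,m}=\{x\in D_\xi:d(x,D_{\xi+1})\ge2^{-m}\}\qquad(\xi<\lambda_n,\ m\in\w)$$
cover $D$, and $\xi_n$ equals $\xi$ on $D_{\xi,m}$. For fixed $m$ these sets are at mutual distance at least $2^{-m}$. So the family $\mathcal D_{n+1}=\{D_{\xi,m}:D\in\mathcal D_n,\ \xi<\lambda_n,\ m\in\w\}$ is as required.

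For $D\in\mathcal D_{n+1}$ the set $s[D]$ has $\rho$-diameter less than $2^{-n}$. Thus $\bigcup_n\mathcal D_n$ is a $\sigma$-discrete base for $s:X\to(K,\rho)$. The union of a $\sigma$-discrete family of closed sets is an $F_\sigma$-set, so this function is also $F_\sigma$-measurable.
\end{proof}

\section{Convergence properties in the presence of a $\sigma$-discrete selection}

From now on $E$ is a Banach space and $K\subset E^*$ is compact, hence norm bounded. In this section we prove the implication $(4)\Ra(5)$ of Theorem~\ref{t:main}.

We use the following standard facts about models, see \cite{Dow} or \cite[\S3]{Kub}.
\begin{itemize}
\item Each countable subset of $H(\theta)$ is contained in a model, and the union of an increasing sequence of models is a model.
\item If a statement with parameters in a model $M$ has a witness in $H(\theta)$, then it has a witness in $M$. In particular, objects defined from elements of $M$ belong to $M$.
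\item A countable set which belongs to $M$ is a subset of $M$. In particular, $\mathbb Q\subset M$.
\end{itemize}
For a model $M$ let $E_M$ be the norm closure of $E\cap M$. Since $E\cap M$ is closed under rational linear combinations, $E_M$ is a separable closed linear subspace of $E$.

A point $f\in K$ is called {\em $M$-determined} if for each neighborhood $U$ of $f$ in $K$ there is a set $C\in M$ with $f\in C\subset U$. Since $K$ is regular, $C$ can then be chosen closed.

\begin{lemma}\label{l:approx}
Let $M$ be a model.
\begin{enumerate}
\item Any vectors $x,y\in E$ have $M$-approximations $(x_n)_{n\in\w}$ and $(y_n)_{n\in\w}$ such that $(x_n+y_n)_{n\in\w}$ is an $M$-approximation of $x+y$.
\item If $(x_n)_{n\in\w}$ is an $M$-approximation of $x$, then $\|x_n-z\|\to\|x-z\|$ for each $z\in E_M$. In particular, $\|x_n\|\to\|x\|$.
\item If $(x_n)_{n\in\w}$ is an $M$-approximation of $x$ and $f\in K$ is $M$-determined, then $f(x_n)\to f(x)$.
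\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(A_n)_{n\in\w}$ list the subsets of $E\times E$ which belong to $M$ and contain $\langle x,y\rangle$. The set $A_0\cap\dots\cap A_n$ is non-empty and belongs to $M$, so it has an element $\langle x_n,y_n\rangle\in M$. If $A\subset E$ belongs to $M$, then so do its preimages under the two coordinate projections and under the addition map $E\times E\to E$. The assertion follows.

(2) By density we may assume that $z\in E\cap M$. For rational numbers $a<\|x-z\|<b$, the set $\{y\in E:a<\|y-z\|<b\}$ belongs to $M$ and contains $x$. So it contains $x_n$ for large $n$.

(3) Take rational numbers $a<f(x)<b$. There is $C\in M$ such that $f\in C\subset\{g\in K:a<g(x)<b\}$. The set
$$A=\{y\in E:a<g(y)<b\mbox{ for all }g\in C\}$$
belongs to $M$ and contains $x$. For large $n$ we get $x_n\in A$, and hence $a<f(x_n)<b$.
\end{proof}

\begin{lemma}\label{l:determined}
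If a $\sigma$-discrete function $s:E\to K$ belongs to a model $M$, then $s(z)$ is $M$-determined for each $z\in E_M$.
\end{lemma}

\begin{proof}
By elementarity, $M$ contains a sequence $(\mathcal B_m)_{m\in\w}$ of discrete families whose union is a base for $s$. Let $U$ be an open neighborhood of $s(z)$. Find $m\in\w$ and $B\in\mathcal B_m$ with $z\in B\subset s^{-1}[U]$. Some neighborhood of $z$ meets no other member of $\mathcal B_m$. Since $z\in E_M$, this neighborhood contains an open ball $O\ni z$ with center in $E\cap M$ and rational radius. Both $O$ and $\mathcal B_m$ belong to $M$, and $B$ is the only member of $\mathcal B_m$ which meets $O$. Therefore $B\in M$. Now $s[B]\in M$ and $s(z)\in s[B]\subset U$.
\end{proof}

We shall need the following result from \cite[Theorem 3]{Sim}.

\begin{theorem}[Simons]\label{t:Simons}
Let $(\varphi_i)_{i\in\w}$ be a uniformly bounded sequence of real functions on a set $T$, and let $Y\subset T$. Assume that for any numbers $\lambda_i\ge0$ with $\sum_i\lambda_i=1$, the function $\sum_i\lambda_i\varphi_i$ attains its supremum over $T$ at a point of $Y$. Then
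$$\sup_{t\in T}\limsup_{i\to\infty}\varphi_i(t)=\sup_{t\in Y}\limsup_{i\to\infty}\varphi_i(t).$$
\end{theorem}

The next lemma shows that any $\sigma$-discrete selection of $\partial_K$ can serve as $p$ in Theorem~\ref{t:main}(5).

\begin{lemma}\label{l:Cauchy}
If a $\sigma$-discrete selection $s$ of $\partial_K$ belongs to a model $M$, then $M$ is Cauchy.
\end{lemma}

\begin{proof}
Suppose that $(x_n)_{n\in\w}$ is an $M$-approximation of some $x\in E$ and that the sequence $(f(x_n))_{n\in\w}$ diverges for some $f\in K$. Then there are $\e>0$ and indices $n_i,m_i\ge i$ such that the vectors $z_i=x_{n_i}-x_{m_i}$ satisfy $f(z_i)\ge\e$ for all $i\in\w$. These vectors lie in $E_M$ and are bounded by Lemma~\ref{l:approx}(2). We regard them as uniformly bounded functions on $K$.

Put $Y=s[E_M]$. If $\lambda_i\ge0$ and $\sum_i\lambda_i=1$, then $z=\sum_i\lambda_iz_i$ belongs to $E_M$ and attains its maximum over $K$ at the point $s(z)\in Y$. By Lemmas~\ref{l:determined} and \ref{l:approx}(3), each $g\in Y$ satisfies $g(x_n)\to g(x)$, and hence $g(z_i)\to0$. Theorem~\ref{t:Simons} now gives $\limsup_if(z_i)\le0$, a contradiction.
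\end{proof}

\begin{remark}
It is instructive to see why no model $M$ is Cauchy for $K=\ddot\II$ and $E=C(\ddot\II)$. For $t\in\II$ let $\chi_t$ be the characteristic function of $\{u\in\ddot\II:u\ge\langle t,1\rangle\}$. Fix $t\in\II\setminus M$ and let $T\in M$ be a subset of $\II$ containing $t$. The points of $T$ which are isolated in $T$ from one side form a countable set, so they all lie in $M$. Since $T\cap M$ is dense in $T$, it accumulates to $t$ from both sides. Therefore $\chi_t$ has an $M$-approximation $(\chi_{t_n})_{n\in\w}$ with $t_{2n}<t<t_{2n+1}$ for all $n$. This sequence diverges at $\langle t,0\rangle$. The next section shows that an oscillation of approximations occurs in every non-fragmentable compact space.
\end{remark}

\section{Fragmentability in the presence of Cauchy models}

In this section we prove the implication $(5)\Ra(1)$ of Theorem~\ref{t:main}.

For a model $M$ let $\mathcal C_M$ be the family of closed subsets of $K$ which belong to $M$. It is countable and closed under finite intersections. A non-empty set $L\subset K$ is an {\em $M$-atom} if $L$ is an intersection of members of $\mathcal C_M$, and each member of $\mathcal C_M$ either contains $L$ or is disjoint from $L$. By compactness,
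\begin{equation}\label{e:atom}
\mbox{if $L$ is an $M$-atom and $U\supset L$ is open, then $L\subset F\subset U$ for some $F\in\mathcal C_M$.}\tag{$*$}
\end{equation}

\begin{lemma}\label{l:atom}
If $M$ is a Cauchy model, then each $M$-atom $L$ consists of a single point, and this point is $M$-determined.
\end{lemma}

\begin{proof}
By \eqref{e:atom}, it suffices to show that all functionals in $L$ take the same value at a given vector $x\in E$. Fix $f\in L$. Interlacing two $M$-approximations of $x$ gives another one. Hence the limit $c=\lim_nf(x_n)$ is the same for all $M$-approximations $(x_n)_{n\in\w}$ of $x$. Take any rational numbers $a<c<b$.

\begin{claim}\label{cl:A}
There is a set $A\in M$ such that $x\in A\subset E$ and $f[A\cap M]\subset[a,b]$.
\end{claim}

\begin{proof}
Let $(A_n)_{n\in\w}$ list the subsets of $E$ which belong to $M$ and contain $x$. If the claim fails, then for each $n$ there is $x_n\in A_0\cap\dots\cap A_n\cap M$ with $f(x_n)\notin[a,b]$. These vectors form an $M$-approximation of $x$, contrary to the definition of $c$.
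\end{proof}

The set $C=\{g\in K:g[A]\subset[a,b]\}$ is closed and is defined from elements of $M$. So $C\in\mathcal C_M$.

\begin{claim}\label{cl:C}
$L\subset C$.
\end{claim}

\begin{proof}
Otherwise $L$ is disjoint from $C$, and \eqref{e:atom} gives $F\in\mathcal C_M$ with $L\subset F\subset K\setminus C$. The open sets $U_y=\{g\in K:g(y)\notin[a,b]\}$, $y\in A$, cover the compact set $F$. Hence there is a finite set $S\subset A$ with $F\subset\bigcup_{y\in S}U_y$. Since $F,A,a,b\in M$, we can choose such a set $S$ in $M$, and then $S\subset A\cap M$. As $f\in F$, there is $y\in A\cap M$ with $f(y)\notin[a,b]$. This contradicts Claim~\ref{cl:A}.
\end{proof}

Since $x\in A$, Claim~\ref{cl:C} gives $g(x)\in[a,b]$ for all $g\in L$. The rational numbers $a<c<b$ were arbitrary, so $g(x)=c$ for all $g\in L$.
\end{proof}

The {\em fragmenting game} on $K$ is played by two players $\Sigma$ and $\Omega$, who alternately choose non-empty sets
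$$K\supset A_0\supset B_0\supset A_1\supset B_1\supset\cdots.$$
The player $\Sigma$ chooses the sets $A_n$ without further restrictions, and $\Omega$ answers with a relatively open subset $B_n$ of $A_n$. The player $\Omega$ wins if $\bigcap_nA_n$ has at most one point. Kenderov and Moors \cite{KM1} (see also \cite{KM2}) proved that a topological space is fragmentable if and only if $\Omega$ has a winning strategy in this game.

\begin{lemma}\label{l:frag}
Assume that $p\in H(\theta)$ and that every model $M$ with $p\in M$ is Cauchy. Then $K$ is fragmentable.
\end{lemma}

\begin{proof}
We describe a strategy for $\Omega$. Fix a surjection $n\mapsto\langle i_n,j_n\rangle$ of $\w$ onto $\w\times\w$ with $i_n\le n$ for all $n$, and put $M_{-1}=\emptyset$. After $\Sigma$ has played $A_n$, the player $\Omega$ chooses a model $M_n\supset M_{n-1}\cup\{p,A_n\}$ and an enumeration $\mathcal C_{M_n}=\{C_{n,j}:j\in\w\}$. At this moment the set $C_n=C_{i_n,j_n}$ is defined. If $A_n\subset C_n$, then $\Omega$ plays $B_n=A_n$. Otherwise, using the regularity of $K$, the player $\Omega$ plays a non-empty relatively open set $B_n\subset A_n$ whose closure in $K$ is disjoint from $C_n$.

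Consider a play which follows this strategy. The union $M=\bigcup_nM_n$ is a model with $p\in M$, so it is Cauchy. The set $L=\bigcap_n\overline{A_n}$ is non-empty by compactness, and each $\overline{A_n}$ belongs to $\mathcal C_M$. Any member of $\mathcal C_M$ equals $C_n$ for some $n$. By the choice of $B_n$, either $L\subset\overline{A_n}\subset C_n$, or $L\subset\overline{A_{n+1}}\subset\overline{B_n}\subset K\setminus C_n$. Thus $L$ is an $M$-atom. By Lemma~\ref{l:atom} it is a singleton, and so $\Omega$ wins.
\end{proof}

The proof of Theorem~\ref{t:main} is now complete.

\section{Proof of Theorem~\ref{t:proj}}\label{s:proj}

Let $K=B_{E^*}$ be fragmentable, and let $p$ be given by Theorem~\ref{t:main}(5). Let $\Gamma$ be the set of all models $M$ with $p\in M$, ordered by inclusion. This set is directed, and the supremum of an increasing sequence in $\Gamma$ is its union. The subspaces $E_M$ have already been defined. Clearly they cover $E$, and $E_M=\overline{\bigcup_nE_{M_n}}$ if $M$ is the union of an increasing sequence $(M_n)_{n\in\w}$ in $\Gamma$.

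For $M\in\Gamma$, $f\in E^*$ and $x\in E$ put
$$(P_Mf)(x)=\lim_{n\to\infty}f(x_n),$$
where $(x_n)_{n\in\w}$ is an $M$-approximation of $x$. The limit exists because $M$ is Cauchy and $f$ is a multiple of an element of $K$. Interlacing shows that it does not depend on the approximation. Assertion (4) holds by this definition.

By Lemma~\ref{l:approx}(1,2), the function $P_Mf$ is additive and $|(P_Mf)(x)|\le\|f\|\,\|x\|$. So $P_Mf\in E^*$, and $P_M$ is a linear operator of norm at most $1$. If $x\in E_M$, then Lemma~\ref{l:approx}(2) with $z=x$ shows that $x_n\to x$ in norm. Hence $P_Mf$ agrees with $f$ on $E_M$. On the other hand, $P_Mf$ depends only on the restriction of $f$ to $E_M$. Therefore $P_M$ is a projection with kernel $E_M^\perp$.

\begin{lemma}\label{l:range}
Let $M\in\Gamma$ and $f\in K$.
\begin{enumerate}
\item If $f$ is $M$-determined, then $P_Mf=f$.
\item The point $P_Mf$ is $M$-determined and lies in each set $C\in\mathcal C_M$ containing $f$.
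\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{l:approx}(3). For the second, extend $\{C\in\mathcal C_M:f\in C\}$ to a maximal subfamily $\mathcal F\subset\mathcal C_M$ with the finite intersection property. The set $L=\bigcap\mathcal F$ is non-empty. By maximality, each member of $\mathcal C_M$ which meets $L$ belongs to $\mathcal F$. So $L$ is an $M$-atom, and by Lemma~\ref{l:atom} it consists of one $M$-determined point $g$. This point lies in each $C\in\mathcal C_M$ containing $f$. Applying this to the sets $\{h\in K:a\le h(y)\le b\}$ with $y\in E\cap M$ and $a,b\in\mathbb Q$, we see that $g$ and $f$ agree on $E\cap M$. Hence $P_Mf=P_Mg=g$.
\end{proof}

It remains to verify the assertions about the projections in (1)--(3). By homogeneity it suffices to consider $f\in K$.

(1) There is $M\in\Gamma$ with $f\in M$. Then $\{f\}\in M$, so $f$ is $M$-determined and $f=P_Mf$.

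(2) Let $M\subset N$ belong to $\Gamma$. Since $P_Nf$ agrees with $f$ on $E_N\supset E_M$, we have $P_MP_Nf=P_Mf$. The point $P_Mf$ is $M$-determined, hence $N$-determined, and so $P_NP_Mf=P_Mf$.

(3) Let $M$ be the union of an increasing sequence $(M_n)_{n\in\w}$ in $\Gamma$, and let $U$ be a neighborhood of $g=P_Mf$ in $K$. Since $g$ is $M$-determined, there is $C\in\mathcal C_M$ with $g\in C\subset U$. For all large $n$ we have $C\in\mathcal C_{M_n}$. Then assertion (2) and Lemma~\ref{l:range}(2) give $P_{M_n}f=P_{M_n}g\in C\subset U$. Thus $P_{M_n}f\to P_Mf$ in the weak$^*$ topology. \qed

\end{document}
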